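\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathcal{P}}
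\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title[Strong Markov selection for compressible fluids]{Strong Markov selection for the stochastic compressible Navier--Stokes system with $\gamma>9/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strong Markov selection of dissipative martingale solutions to the periodic compressible Navier--Stokes system with multiplicative noise. The adiabatic exponent is any $\gamma>9/8$ in three dimensions and any $\gamma>1$ in two. The state consists of the density, the momentum and the right limit of the total energy. Density and momentum alone are Markov at almost every time, and they determine the velocity. This improves the almost sure Markov selection of Breit, Feireisl and Hofmanov\'a, which requires $\gamma>3/2$ in three dimensions and has the time integral of the velocity as an additional state variable. The main new step is a pathwise decomposition of the noise along mollified particle paths. It allows us to test the momentum equation with anticipating convex potentials.
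\end{abstract}

\maketitle

\section{Introduction}

We study the selection of a Markov process among the weak solutions of the randomly forced \emph{compressible Navier--Stokes system}
\begin{gather}
\dd\vr+\Div(\vr\vu)\dd t=0,\label{E1}\\
\dd(\vr\vu)+\Div(\vr\vu\otimes\vu)\dd t+\nabla p(\vr)\dd t=\Div\mathbb S(\nabla\vu)\dd t+\mathbb G(\vr,\vr\vu)\dd W,\label{E2}\\
\mathbb S(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2N\Div\vu\,\I\Big)+\lambda\Div\vu\,\I,\qquad\mu>0,\ \lambda\ge0,\label{E3}
\end{gather}
on the torus $\T^N=(\R/2\mathbb Z)^N$, $N=2,3$. The unknowns are the density $\vr$ and the velocity $\vu$, and $\vm=\vr\vu$ is the momentum. The pressure is $p(\vr)=a\vr^\gamma$ with $a>0$, and $W$ is a cylindrical Wiener process.

Without noise, global weak solutions for $\gamma>N/2$ are provided by the theory of Lions \cite{Li} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Its stochastic counterpart, in the same range, was developed in \cite{BH,BFH2,BFHbook}. The deterministic three-dimensional threshold has been lowered in two recent preprints: to $\gamma>4/3$ on the torus by Hong--Peng--Zhu \cite{HPZ}, and to $\gamma>9/8$ on $\R^3$ by Liu--Zhang \cite{LZ}. We know of no existence result for \eqref{E1}--\eqref{E3} with noise when $N=3$ and $\gamma\le3/2$. Uniqueness is open in all these cases.

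In the absence of uniqueness one may try to choose one law for each initial state so that the chosen laws form a Markov process. The method for doing so is due to Krylov \cite{Kr}, see also Stroock--Varadhan \cite{SV}. Flandoli--Romito \cite{FR} adapted it to the incompressible Navier--Stokes equations, and Goldys--R\"ockner--Zhang \cite{GRZ} extended it further. Since the energy inequality is available only from almost every time, these authors obtain an \emph{almost sure} Markov property, valid outside a null set of deterministic times. For \eqref{E1}--\eqref{E3} with $\gamma>N/2$, an almost sure Markov selection was constructed by Breit--Feireisl--Hofmanov\'a \cite[Theorem 4.1]{BFH}. Because of possible vacuum regions, their state includes the auxiliary field $\vU=\vU_0+\int_0^\cdot\vu\dd t$ besides $\vr$ and $\vm$.

\medskip

Our main result, Theorem \ref{thm:main}, improves this theorem in three ways, under the same assumptions on the noise.
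\begin{itemize}
\item In three dimensions it holds for every $\gamma>9/8$. This includes the diatomic exponent $7/5$, and already the existence of solutions is new here.
\item The selection is \emph{strong Markov}, with no exceptional times. The state is $(\vr,\vm,E)$, where the scalar $E$ is the right limit of the total energy.
\item The field $\vU$ is not needed. The pair $(\vr,\vm)$ by itself is almost surely Markov, and along the selected solutions the velocity is a fixed Borel function of $(\vr,\vm)$.
\end{itemize}
We do not reach the full range $\gamma>1$ for $N=3$; to our knowledge the case $1<\gamma\le9/8$ is open even without noise. Nor can we show that $(\vr,\vm)$ alone is Markov at \emph{every} time. We prove that it is Markov at a given stopping time exactly when the energy is right-continuous there.

The use of the energy as a state variable goes back to the semiflow selections in \cite{BFHe,Ba}. For stochastic Euler equations it led to strong Markov selections in \cite{HZZ,Mo}. In the present viscous problem no defect measures are needed, and $E$ is read off from the trajectory of $(\vr,\vm)$.

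The exponent $9/8$ is that of Liu--Zhang \cite{LZ}. So is the plan of deducing compactness from a bound on $\vm$ in $L^2_tH^{-s}_x$, $s<1$, and of obtaining this bound from a projected determinant estimate. Such estimates originate in Serre's compensated integrability \cite{Se}, which also motivates \cite{HPZ}. They rely on a convex test function that depends on the whole trajectory. With noise this test function is anticipating, and It\^o's calculus does not apply to it. We therefore run a strongly damped Ornstein--Uhlenbeck process $\vZ$ along the particle paths of the mollified flow, with a damping rate that grows like the square of the speed. Subtracting $\vr\vZ$ from the momentum turns the noise into an integrable force and an additional stress. The latter is absorbed by the pressure and the convective term. We then pass from the determinant to the fractional bound using only the continuity equation, which contains no noise.

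\medskip

Section \ref{s:prob} contains the abstract part of the selection procedure. In Section \ref{s:NS} we define the martingale problem and prove the estimates, the central one being Proposition \ref{p:frac}. The main theorem is stated and proved in Section \ref{s:main}.

\section{Probability framework}\label{s:prob}

\subsection{Trajectory spaces}

We write $H^s=W^{s,2}(\T^N)$ and $X=H^{-3}(\T^N;\R^{1+N})$. Let $\Omega$ be the Polish space of continuous paths
\[
\omega:\ [0,\infty)\ni t\mapsto(z_t,\vU_t)\in X\times H^{-3}(\T^N;\R^N),\qquad z_t=(\vr_t,\vm_t),\qquad \vU_0=0,
\]
with locally uniform convergence. The component $\vU$ only serves to record the velocity. It is not part of the state, and the shift resets it:
\[
\theta_t\omega=(z_{t+\cdot},\,\vU_{t+\cdot}-\vU_t).
\]
If $z_0(\omega')=z_t(\omega)$, then $\omega\oplus_t\omega'$ is the path that agrees with $\omega$ on $[0,t]$ and whose shift by $t$ is $\omega'$.

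Let $(\BB_t)$ be the canonical filtration. Stopping times and (super)martingales refer to $(\BB_{t+})$ unless stated otherwise. An adapted right-continuous process $A$ with integrable running supremum is a supermartingale if and only if
\begin{equation}\label{test}
\E[h\,(A_t-A_s)]\le0
\end{equation}
for $s<t$ in a dense set of times and all bounded continuous $\BB_s$-measurable $h\ge0$. Countably many triples $(s,t,h)$ suffice.

\subsection{Disintegration and reconstruction}

Let $\PP\in{\rm Prob}[\Omega]$ and let $\tau$ be a finite stopping time. We denote by $\PP|_\tau^\omega$ a regular conditional distribution of $\theta_\tau$ given $\BB_{\tau+}$. Let $\omega\mapsto Q_\omega$ be a $\BB_{\tau+}$-measurable family of laws such that $Q_\omega$ starts at $z_\tau(\omega)$ for $\PP$-a.a. $\omega$. Then $\PP\otimes_\tau Q$ denotes the law of $\omega\oplus_{\tau(\omega)}\omega'$ under $\PP(\mathrm d\omega)Q_\omega(\mathrm d\omega')$.

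\subsection{Markov processes}

Let $\YY$ be a Borel subset of $X\times\R$, equipped with a separable metric that generates its Borel sets. Let $E$ be a progressively measurable process on $\Omega$ and put $y_t=(z_t,E_t)$.

\begin{Definition}\label{d:pre}
A Borel map $\CC$ from $\YY$ to the nonempty compact subsets of ${\rm Prob}[\Omega]$ is a \emph{pre-Markov family} if the following holds for all $y=(z,e)\in\YY$, $\PP\in\CC(y)$ and bounded stopping times $\tau$. Almost surely $z_0=z$ and $y_t\in\YY$ for all $t$, and
\begin{enumerate}[(a)]
\item (disintegration) $\PP|_\tau^\omega\in\CC(y_\tau(\omega))$ for $\PP$-a.a. $\omega$;
\item (reconstruction) if $Q$ is $\BB_{\tau+}$-measurable and $Q_\omega\in\CC(y_\tau(\omega))$ for $\PP$-a.a. $\omega$, then $\PP\otimes_\tau Q\in\CC(y)$.
\end{enumerate}
\end{Definition}

We use three facts from \cite[Section 12.1]{SV}. First, $\CC$ is Borel if, whenever $y_n\to y$ and $\PP_n\in\CC(y_n)$, the sequence $(\PP_n)$ has a limit point in $\CC(y)$. Second, the minimum and the set of minimizers of a continuous function over a compact set are Borel functions of that set. Third, a Borel map with nonempty compact values has a Borel selection.

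\begin{Theorem}[Krylov's argument]\label{t:kr}
Every pre-Markov family $\CC$ contains a pre-Markov family $\CC_\infty$ such that, for each $y$ and $t$, the law of $z_t$ is the same under all members of $\CC_\infty(y)$.
\end{Theorem}

\begin{proof}
For $\beta>0$ and $f\in C_b(X)$ let $J(\PP)=\E^\PP\int_0^\infty e^{-\beta t}f(z_t)\dd t$. Let $\CC'(y)$ be the set of minimizers of $J$ in $\CC(y)$, and let $j(y)$ be the minimum. We have
\[
J(\PP\otimes_\tau Q)-J(\PP)=\E^\PP\big[e^{-\beta\tau}\big(J(Q_\omega)-J(\PP|^\omega_\tau)\big)\big].
\]
Let $\PP\in\CC'(y)$ and let $Q_\omega\in\CC'(y_\tau)$; such a $Q$ exists by Borel selection. The left-hand side is nonnegative by (b), while $J(Q_\omega)=j(y_\tau)\le J(\PP|^\omega_\tau)$ by (a). So both sides vanish, and $\CC'$ is again pre-Markov.

Apply this step successively to all pairs $(\beta,f)$, with $\beta$ rational and $f$ in a countable measure-determining set. The intersection $\CC_\infty$ of the resulting decreasing families is pre-Markov. On $\CC_\infty(y)$ the continuous functions $t\mapsto\E f(z_t)$ have the same Laplace transform, so they coincide.
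\end{proof}

\section{The compressible Navier--Stokes system}\label{s:NS}

From now on we assume
\begin{equation}\label{gamma}
\gamma>1\quad\text{if }N=2,\qquad\qquad\gamma>\frac98\quad\text{if }N=3.
\end{equation}
Integrals without a domain are over $\T^N$, and $\iint$ stands for $\int_0^T\!\int_{\T^N}$.

\subsection{Driving force}

The assumptions are those of \cite{BFH}. The noise is $\mathbb G\dd W=\sum_k\vG_k(x,\vr,\vm)\dd W_k$, where the $W_k$ are independent Brownian motions and the $\vG_k$ are $C^1$ functions with
\begin{equation}\label{G}
|\vG_k(x,\vr,\vm)|\le g_k(\vr+|\vm|),\qquad|\nabla_{\vr,\vm}\vG_k|\le g_k,\qquad\sum_kg_k^2<\infty.
\end{equation}

\subsection{Martingale solutions as measures on the space of trajectories}

We treat the system together with its artificial pressure approximation. Fix $\Gamma>\max\{6,\gamma\}$ and set, for $\delta\in[0,1]$,
\[
p_\delta(\vr)=a\vr^\gamma+\delta(\vr+\vr^\Gamma),\qquad
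P_\delta(\vr)=\frac{a\vr^\gamma}{\gamma-1}+\delta\Big(\vr\log\vr-\vr+1+\frac{\vr^\Gamma}{\Gamma-1}\Big).
\]
The energy
\[
\EE_\delta(z)=\int\Big[\frac{|\vm|^2}{2\vr}+P_\delta(\vr)\Big]
\]
is set to $\infty$ unless $z=(\vr,\vm)$ is a function with $\vr\ge0$ and $\vm=0$ on $\{\vr=0\}$. Quotients by $\vr$ are zero on the vacuum. The functional $\EE_\delta$ is convex and lower semicontinuous on $X$, and $\EE_\delta\ge\EE:=\EE_0$. The state spaces are
\[
Y=\Big\{z:\ \EE(z)<\infty,\ \int\vr>0\Big\},\qquad\YY=\{(z,e)\in Y\times\R:\ e\ge\EE(z)\}.
\]
We give $\YY$ the metric of $L^1\times H^{-3}\times\R$. By the Lusin--Souslin theorem its Borel sets are those inherited from $X\times\R$. On $\Omega$ we define the progressively measurable process
\[
E_t=\limsup_{j\to\infty}\,2^j\int_t^{t+2^{-j}}\EE_\delta(z_s)\dd s.
\]
Finally, let
\[
\mathcal D(\vu)=\int\mathbb S(\nabla\vu):\nabla\vu,\qquad
\mathcal I(z)=\frac12\sum_k\int\frac{|\vG_k|^2}{\vr},\qquad
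\mathcal J(z)=\sum_k\Big(\int\frac{\vG_k\cdot\vm}{\vr}\Big)^2.
\]

\begin{Definition}\label{d:sol}
For $(z,e)\in\YY$, let $\CC_\delta(z,e)$ be the set of $\PP\in{\rm Prob}[\Omega]$ with the following properties.
\begin{enumerate}[(a)]
\item Almost surely, $z_0=z$, $\vr\in C([0,\infty);L^1)$, $\vU\in W^{1,2}_{\rm loc}([0,\infty);H^1)$, and $\vu:=\partial_t\vU$ satisfies $\vm=\vr\vu$ a.e. Moreover, $t\mapsto\EE_\delta(z_t)$ is locally bounded and agrees a.e. with a c\`adl\`ag function.
\item Almost surely, for $b(\vr)=\vr$ and for every $b\in C^1[0,\infty)$ that is constant near infinity,
\begin{equation}\label{ren}
\Big[\int b(\vr)\psi\Big]_0^t=\int_0^t\!\!\int\Big[b(\vr)\vu\cdot\nabla\psi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\psi\Big]
\end{equation}
for all $t\ge0$ and $\psi\in C^1(\T^N)$.
\item For each trigonometric polynomial $\vphi$,
\[
\mathscr M^{\vphi}_t=\Big[\int\vm\cdot\vphi\Big]_0^t-\int_0^t\!\!\int\big[\vr\vu\otimes\vu+p_\delta(\vr)\I-\mathbb S(\nabla\vu)\big]:\nabla\vphi
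\]
is a square integrable martingale with quadratic variation $\int_0^t\sum_k(\int\vG_k\cdot\vphi)^2\dd s$.
\item $E_0\le e$ a.s., and for all $\ell\in\mathbb N$ and $T>0$ we have $\E\sup_{t\le T}E_t^\ell<\infty$ and
\[
\mathscr S^\ell_t=\frac1\ell E_t^\ell+\int_0^t\Big[E^{\ell-1}\big(\mathcal D(\vu)-\mathcal I(z)\big)-\frac{\ell-1}2E^{\ell-2}\mathcal J(z)\Big]\dd s
\]
is a supermartingale.
\end{enumerate}
We write $\CC=\CC_0$ and call its members \emph{solutions to the martingale problem} for \eqref{E1}--\eqref{E3}.
\end{Definition}

Conditions (a) and (b) describe a Borel set of paths. On this set $E$ is the c\`adl\`ag function from (a), and by lower semicontinuity
\begin{equation}\label{lsc}
\EE_\delta(z_t)\le E_t\ \text{ for all }t,\qquad\text{with equality for a.e. }t.
\end{equation}
Equality holds at $t$ precisely when $\EE_\delta(z_\cdot)$ is right-continuous at $t$. In particular, for $\PP\in\CC(z,\EE(z))$ we have $E_0=\EE(z)$, and (d) implies the almost sure supermartingale property of \cite[Definition 3.7]{BFH}. So $\PP$ solves the martingale problem in the sense of that paper. By the martingale representation theorem \cite[Theorem 8.2]{DZ}, on an extension of the probability space there is a cylindrical Wiener process for which \eqref{E2} holds with the pressure $p_\delta$.

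The only existence result that we import is the one for $\delta>0$.

\begin{Proposition}\label{p:delta}
If $\delta>0$ and $z=(\vr,\vm)$ is smooth with $\vr>0$, then $\CC_\delta(z,\EE_\delta(z))\ne\emptyset$.
\end{Proposition}

\begin{proof}
By \cite[Sections 4.1--4.4]{BFHbook}, and the proof of \cite[Theorem 3.4]{BFH} for the half-line, the system with pressure $p_\delta$ and datum $z$ has a martingale solution with the following properties. It satisfies \eqref{ren}, its energy and dissipation have moments of all orders, and a.s.
\[
\dd\EE_\delta(z_t)+\mathcal D(\vu)\dd t\le\mathcal I(z_t)\dd t+\sum_k\Big(\int\vG_k\cdot\vu\Big)\dd W_k
\]
in distributions on $[0,\infty)$, with initial value $\EE_\delta(z)$. The restriction $\gamma>N/2$ made in these references enters only in the subsequent limit $\delta\to0$, since $p_\delta$ grows like $\vr^\Gamma$; compare the general pressure laws in \cite[Section 2]{BFH2}.

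By \eqref{ren} every $b(\vr)$ is weakly continuous, so $\vr\in C([0,\infty);L^1)$. The energy inequality says that $\EE_\delta(z_\cdot)$ agrees a.e. with a continuous semimartingale minus a nonnegative nondecreasing c\`adl\`ag process. It\^o's formula for $E^\ell$ gives (d). The properties (c) and (d) pass to the canonical filtration because the processes involved are adapted to it.
\end{proof}

\subsection{Energy bounds}

In the rest of this section $\PP\in\CC_\delta(z,e)$, $T>0$ and $E^*=1+\sup_{t\le T}E_t$. Constants may depend on $T$, on an upper bound for $e$ and on a positive lower bound for the conserved mass, but not on $\delta$ or $\PP$.

\begin{Lemma}\label{l:en}
For every $\ell\in\mathbb N$,
\begin{equation}\label{mom}
\E\Big[(E^*)^\ell+\int_0^TE^{\ell-1}\mathcal D(\vu)\dd t\Big]\le C_{\ell,T}(1+e)^\ell,
\end{equation}
where $C_{\ell,T}$ does not depend on $(z,e)$. Moreover, $\E\int_0^T\|\vu\|_{H^1}^2\dd t\le C$.
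\end{Lemma}

\begin{proof}
By \eqref{G}, $\mathcal I\le C(1+\EE)$ and $\mathcal J\le C\EE(1+\EE)$. Hence (d) and Gronwall's lemma give \eqref{mom} with $\sup_t\E E_t^\ell$ in place of $\E(E^*)^\ell$. The maximal inequality for $\mathscr S^{2\ell}$ then gives $\PP(\sup_{t\le T}E_t^{2\ell}\ge R)\le C(1+e)^{2\ell}/R$, and \eqref{mom} follows.

Next, $\mathcal D(\vu)\ge\mu\|\nabla\vu\|_{L^2}^2$. By H\"older's inequality, the set on which $\vr$ exceeds half its mean has measure at least $c(1+E)^{-1/(\gamma-1)}$. The integral of $|\vu|^2$ over this set is at most $CE$. Poincar\'e's inequality yields $\|\vu\|_{H^1}^2\le C(1+E)^{\ell_0}(1+\mathcal D(\vu))$ for some $\ell_0$, and \eqref{mom} applies.
\end{proof}

\subsection{Fractional bounds on density and momentum}

\begin{Proposition}\label{p:frac}
Let $s>1/\gamma$ if $N=2$, and $s>11/(8\gamma+2)$ if $N=3$. Then
\begin{equation}\label{frac}
\E\int_0^T\Big(\|\vr\|_{H^{-s}}^2+\big\||\vm|\big\|_{H^{-s}}^2\Big)\dd t\le C.
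\end{equation}
\end{Proposition}

Condition \eqref{gamma} says exactly that we may take $s<1$.

\begin{proof}
Let $\eta(x)=c\exp(-\sqrt{1+|x|^2})$ have integral one on $\R^N$. For $r\in(0,1]$ let $\eta_r$ be the periodization of $r^{-N}\eta(\cdot/r)$. Then
\begin{equation}\label{eta}
0<\eta_r\le Cr^{-N},\qquad|\nabla\eta_r|\le\eta_r/r.
\end{equation}
We write $f_r=f*\eta_r$, $f_{rr}=(f_r)_r$, $p=p_\delta(\vr)$ and $K=|\vm|^2/\vr$. By Plancherel's theorem, $\|f\|_{H^{-s}}^2\le C\sum_rr^{2s}\|f_{rr}\|_{L^2}^2$, the sum being over dyadic $r\le1$. Also $|\vm|_{rr}^2\le\vr_{rr}K_{rr}$. So it is enough to bound $\E\iint\vr_{rr}(\vr+K)_{rr}$.

For $N=2$ we have $\vr_{rr}\le Cr^{-2/\gamma}\|\vr\|_{L^\gamma}$, which suffices. For $N=3$ we shall prove that, for every $\ep\in(0,1/4)$,
\begin{equation}\label{goal}
\E\iint\vr_{rr}(\vr+K)_{rr}\le Cr^{-\frac{11}{4\gamma+1}-2\ep}.
\end{equation}

\emph{Step 1: Decomposition of the noise.} Work on an extension that carries $W$, and set
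\[
\vv=\frac{\vm_r}{\vr_r},\qquad\sigma_k=\frac{(\vG_k)_r}{\vr_r},\qquad\kappa=r^{-\ep}\Big(1+\frac{K_r}{\vr_r}\Big).
\]
The Cauchy--Schwarz inequality and \eqref{G} give
\begin{equation}\label{kappa}
1+|\vv|^2\le\kappa,\qquad\sum_k|\sigma_k|^2\le Cr^\ep\kappa,\qquad\iint\vr_r\kappa\le Cr^{-\ep}E^*.
\end{equation}
Since $\vr_r$ is bounded away from zero, $\vv$ is adapted, continuous in $t$ and smooth in $x$. Its flow $\Xi_t$ is an adapted family of diffeomorphisms. By the continuity equation it transports the deterministic density $\vr_r(0)$ to $\vr_r(t)$. For $\alpha\in\T^3$ solve the linear equation
\[
\dd\zeta_t=-\kappa(t,\Xi_t(\alpha))\,\zeta_t\dd t+\sum_k\sigma_k(t,\Xi_t(\alpha))\dd W_k,\qquad\zeta_0=0.
\]
Choose a version that is jointly measurable in $\alpha$, and put $\vZ(t,\Xi_t(\alpha))=\zeta_t(\alpha)$.

For $j\in\mathbb N$, It\^o's formula, \eqref{kappa} and Young's inequality bound the drift of $|\zeta|^{2j}$ by
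\[
\kappa\big(-2j|\zeta|^{2j}+C_jr^\ep|\zeta|^{2j-2}\big)\le\kappa\big(-j|\zeta|^{2j}+C_jr^{j\ep}\big).
\]
Take expectations, after localization, and integrate against $\vr_r(0,\alpha)\dd\alpha$. This gives
\begin{equation}\label{Z}
\E\int\vr_r|\vZ|^{2j}(T)+\E\iint\vr_r\kappa|\vZ|^{2j}\le C_jr^{(j-1)\ep}.
\end{equation}
Fix $j$ with $(2j-1)\ep\ge6$ and define
\[
\Phi=E^*+\int\vr_r|\vZ|(T)+\iint\vr_r\big(\kappa|\vZ|+r^{-3}|\vZ|^{2j}\big).
\]
We have $(\iint\vr_r\kappa|\vZ|)^2\le(\iint\vr_r\kappa)^{3/2}(\iint\vr_r\kappa|\vZ|^4)^{1/2}$ and $(\iint\vr_r|\vZ|^{2j})^2\le C\iint\vr_r|\vZ|^{4j}$. So \eqref{mom}, \eqref{kappa} and \eqref{Z} imply
\begin{equation}\label{Phi}
\E\Phi^2\le Cr^{-2\ep}.
\end{equation}

Let $\vxi(t,x)$ be smooth and deterministic. Change variables by $\Xi_t$, apply the stochastic Fubini theorem, and use the product rule for $\vxi(t,\Xi_t)\cdot\zeta_t$. We find
\[
\sum_k\int_0^T\!\Big(\int(\vG_k)_r\cdot\vxi\Big)\dd W_k=\int\vr_r\vZ\cdot\vxi\,(T)+\iint\vr_r\vZ\cdot\big(\kappa\vxi-\partial_t\vxi-(\vv\cdot\nabla)\vxi\big).
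\]
The mollified momentum equation therefore becomes
\begin{equation}\label{path}
\begin{split}
\Big[\int(\vm_r-\vr_r\vZ)\cdot\vxi\Big]_0^T=\iint\Big[&\vm_r\cdot\partial_t\vxi+(\vr\vu\otimes\vu+p\I-\mathbb S)_r:\nabla\vxi\\
&+\vr_r\vZ\cdot\big(\kappa\vxi-\partial_t\vxi-(\vv\cdot\nabla)\vxi\big)\Big].
\end{split}
\end{equation}
No stochastic integral remains, and both sides are continuous in $\vxi\in C^1([0,T]\times\T^3)$. Hence, almost surely, \eqref{path} holds for all such $\vxi$ at once. We may now let $\vxi$ depend on the whole trajectory.

\emph{Step 2: A determinant estimate.} For $V\in\R^3$ with $|V|\le1$, let $R^V=\vr(\vu-V)\otimes(\vu-V)$ and
\[
A_V(x)=\int_0^T(R^V+p\I)_{rr}(t,x+Vt)\dd t,\qquad d_V(x)=\int_0^T(\Div\vu)_{rr}(t,x+Vt)\dd t.
\]
The matrix field $A_V$ is smooth and positive definite. Put $f_V=(\det A_V)^{1/2}$ and let $\langle f_V\rangle$ be its mean. As in \cite{Se}, we solve the periodic Monge--Amp\`ere equation. By \cite{YYL}, a smooth positive periodic function with mean one is equal to $\det(\I+\nabla^2\psi)$ for a smooth periodic $\psi$ with $\I+\nabla^2\psi>0$. So there is $\psi$ with
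\[
H:=\I+\nabla^2\psi>0,\qquad\det H=f_V/\langle f_V\rangle.
\]
Periodicity and $H>0$ imply $\|\nabla\psi\|_{L^\infty}+\|H\|_{L^1}\le C$. Thus $\|\nabla\psi(\cdot+h)-\nabla\psi\|_{L^2}^2\le C|h|$, and
\begin{equation}\label{psi}
\|\nabla\psi\|_{H^{1/2-\ep}}\le C.
\end{equation}

Take $\vxi(t,x)=(\nabla\psi)_r(x-Vt)$ in \eqref{path}, and subtract the mollified continuity equation tested with $V\cdot\vxi$. Write $\mathcal H=H_r(x-Vt)$ and $\nu=2\mu(1-1/N)+\lambda$. Since $\vxi$ is a gradient, $\iint\mathbb S_r:\nabla\vxi=\nu\int d_V\Delta\psi$. We obtain
\begin{multline*}
\iint(\mathcal H-\I):\big(R^V_r+p_r\I-\vr_r\vZ\otimes(\vv-V)\big)\\
=\Big[\int(\vm_r-\vr_rV-\vr_r\vZ)\cdot\vxi\Big]_0^T-\iint\kappa\vr_r\vZ\cdot\vxi+\nu\int d_V\Delta\psi.
\end{multline*}
The first two terms on the right, and the contribution of $-\I$ on the left, are bounded by $C\Phi$. The last term is bounded by $C\|d_V\|_{H^{1/2+\ep}}$, by \eqref{psi}.

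Since $\mathcal H\ge0$ and $\vr_r(\vv-V)\otimes(\vv-V)\le R_r^V$,
\[
\mathcal H:\vr_r\vZ\otimes(\vv-V)\le\tfrac12\mathcal H:R_r^V+\tfrac12\vr_r|\vZ|^2\tr\mathcal H.
\]
Furthermore,
\[
\vr_r|\vZ|^2\le a\vr_r+C\vr_r|\vZ|^{2j}\le p_r+a+C\vr_r|\vZ|^{2j},\qquad\int\tr\mathcal H\le C,\qquad\tr\mathcal H\le Cr^{-3}.
\]
So the stress created by $\vZ$ is absorbed, up to $C\Phi$, and
\[
\int H:A_V=\iint\mathcal H:(R_r^V+p_r\I)\le C\big(\Phi+\|d_V\|_{H^{1/2+\ep}}\big).
\]
By the arithmetic--geometric mean inequality, $H:A_V\ge3(\det H\det A_V)^{1/3}=3f_V\langle f_V\rangle^{-1/3}$. Hence
\begin{equation}\label{det}
\Big(\int f_V\Big)^{2/3}\le C\big(\Phi+\|d_V\|_{H^{1/2+\ep}}\big).
\end{equation}
This inequality does not involve $\psi$, so no measurable choice of $\psi$ is needed.

The missing half derivative comes from averaging in $V$, as in the velocity averaging lemmas \cite{GLPS}. For $k\ne0$ and $g\in L^2(0,T)$, Plancherel's theorem in the variable $k\cdot V$ gives
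\[
\int_{|V|\le1}\Big|\int_0^Te^{ik\cdot Vt}g(t)\dd t\Big|^2\dd V\le\frac C{|k|}\int_0^T|g|^2\dd t.
\]
Applying this to the Fourier coefficients of $(\Div\vu)_{rr}$, we get
\[
\int_{|V|\le1}\|d_V\|^2_{H^{1/2+\ep}}\dd V\le C\int_0^T\|(\Div\vu)_{rr}\|_{H^\ep}^2\dd t\le Cr^{-2\ep}\iint|\nabla\vu|^2.
\]
Together with \eqref{Phi} and \eqref{det}, this yields
\begin{equation}\label{det2}
\E\int_{|V|\le1}\Big(\int f_V\Big)^{4/3}\dd V\le Cr^{-2\ep}.
\end{equation}

\emph{Step 3: An estimate along lines.} Fix the trajectory, $V$ and $x$. Put
\[
\rho(t)=\vr_{rr}(t,x+Vt),\qquad k(t)=(\vr|\vu-V|^2)_{rr}(t,x+Vt),
\]
\[
\Ov k=\int_0^Tk\dd t,\qquad\Ov p=\int_0^T\rho^\gamma\dd t,\qquad\rho^*=\max_{[0,T]}\rho.
\]
For $R\ge0$ and $c\ge0$ we have $\det(R+c\I)\ge c^2\tr R$. Since $p_{rr}\ge a\vr_{rr}^\gamma$, it follows that
\begin{equation}\label{low}
\Ov p\,\Ov k^{1/2}\le Cf_V(x).
\end{equation}
By \eqref{eta} and the continuity equation,
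\begin{equation}\label{line}
k\le k^*:=Cr^{-3}E^*,\qquad|\rho'|\le r^{-1}(\rho k)^{1/2}.
\end{equation}
Let $\Lambda=r^{-11/(4\gamma+1)}$ and $I=\int_{\{\rho\ge\Lambda\}}\rho k\dd t$. We claim that
\begin{equation}\label{claim}
I\le C\Lambda E^*f_V(x).
\end{equation}
We may assume $\rho^*\ge\Lambda$. Clearly $I\le k^*\Lambda^{1-\gamma}\Ov p$ and $I\le\rho^*\Ov k$.

Suppose first that $\min\rho\le\rho^*/2$. Integrating the derivative of $\rho^{(\gamma+1)/2}$ and using \eqref{line}, we get $(\rho^*)^{(\gamma+1)/2}\le Cr^{-1}(\Ov p\,\Ov k)^{1/2}$. Therefore
\begin{align*}
I&\le(k^*\Lambda^{1-\gamma}\Ov p)^{3/4}(\rho^*\Ov k)^{1/4}
=(k^*\Lambda^{1-\gamma})^{3/4}(\rho^*)^{1/4}(\Ov p\,\Ov k)^{-1/4}\;\Ov p\,\Ov k^{1/2}\\
&\le C(k^*\Lambda^{1-\gamma})^{3/4}r^{-1/2}(\rho^*)^{-\gamma/4}f_V
\le CE^*r^{-11/4}\Lambda^{3/4-\gamma}f_V=C\Lambda E^*f_V.
\end{align*}
If instead $\min\rho>\rho^*/2$, then $\Ov p\ge c(\rho^*)^\gamma$, and
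\[
I\le\rho^*(Tk^*)^{1/2}\Ov k^{1/2}\le C(\rho^*)^{1-\gamma}(k^*)^{1/2}f_V\le CE^*\Lambda^{1-\gamma}r^{-3/2}f_V.
\]
Since $\Lambda^\gamma\ge r^{-3/2}$, this proves \eqref{claim} in both cases.

\emph{Step 4: Conclusion.} The times at which $\rho<\Lambda$ contribute at most $\Lambda\Ov k$ to $\int_0^T\rho k\dd t$. Integrating in $x$, we obtain
\[
\iint\vr_{rr}(\vr|\vu-V|^2)_{rr}\le C\Lambda E^*\Big(1+\int f_V\Big).
\]
The mean of $\vr|\vu-V|^2$ over $|V|\le1$ is $K+\frac35\vr$. Average in $V$, take expectations, and apply H\"older's inequality with \eqref{mom} and \eqref{det2}. This gives \eqref{goal}.
\end{proof}

From now on $s\in(0,1)$ is fixed so that \eqref{frac} holds. Suppose that $g\in L^1$, $|g|\in H^{-s}$ and $f\in H^s$. Then
\begin{equation}\label{pair}
\int|g||f|\le C\big\||g|\big\|_{H^{-s}}\|f\|_{H^s}.
\end{equation}
Indeed, $\||f|\|_{H^s}\le C\|f\|_{H^s}$, and we can mollify $|f|$ and use Fatou's lemma. In particular $g\in H^{-s}$, and its duality pairing with $f$ is the Lebesgue integral $\int gf$.

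\subsection{Pressure and effective viscous flux}

Let $F=p_\delta(\vr)-\nu\Div\vu$, with $\nu$ as in the last proof. Fix $q>N/(1-s)$ and put $\vartheta=1-s-N/q>0$. Let $\chi$ be a smooth radial cut-off, equal to one on $B_1$ and supported in $B_2$. Denote by $\Pi_j$ the Fourier multiplier $\chi(2^{-j}\cdot)$, and let $\Delta_j=\Pi_{j+1}-\Pi_j$. The frequencies lie in $\pi\mathbb Z^N$, so $\Pi_0$ is the mean value. The next lemma is a quantitative form of the commutator argument in \cite{Li,LZ}.

\begin{Lemma}\label{l:flux}
Let $b\in C^1[0,\infty)$ be constant near infinity, with $|b(\vr)|+|\vr b'(\vr)|\le\beta(1+\vr)^{1/q}$. Then
\begin{equation}\label{flux}
\Big|\E\iint F\,\big(b(\vr)-\Pi_Jb(\vr)\big)\Big|\le C\beta\,2^{-\vartheta J}\qquad\text{for all }J\ge0.
\end{equation}
Moreover,
\begin{equation}\label{press}
\E\iint p_\delta(\vr)\,\vr^{1/q}\le C.
\end{equation}
\end{Lemma}

\begin{proof}
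Put $B=b(\vr)$ and $h=(b(\vr)-\vr b'(\vr))\Div\vu$. By conservation of mass, $\|B\|_{L^q}\le C\beta$ and $\|h\|_{L^{2q/(q+2)}}\le C\beta\|\nabla\vu\|_{L^2}$.

The field $\vxi=\nabla\Delta^{-1}\Delta_jB$ has finitely many Fourier modes. It is adapted and bounded, and by \eqref{ren} it is absolutely continuous in time. It\^o's product rule for $\int\vm\cdot\vxi$ gives
\[
\E\iint F\,\Delta_jB=\E\Big[\int\vm\cdot\vxi\Big]_0^T-\E\iint\vm\cdot\big(\nabla\Delta^{-1}\Delta_jh+\mathbf w\big),
\]
where
\[
\mathbf w(x)=\int_{\R^N}\mathcal K_j(x')\big(\vu(x)-\vu(x-x')\big)B(x-x')\dd x'.
\]
Here $\mathcal K_j=2^{jN}\mathcal K(2^j\cdot)$ is the matrix-valued Schwartz kernel of $\nabla^2\Delta^{-1}\Delta_j$.

Bernstein's inequality gives
\[
\|\vxi\|_{L^\infty}\le C\beta2^{-\vartheta j},\qquad\|\nabla\Delta^{-1}\Delta_jh\|_{H^s}\le C\beta2^{-\vartheta j}\|\nabla\vu\|_{L^2}.
\]
To estimate $\mathbf w$, apply the Cauchy--Schwarz inequality with the weight $|\mathcal K_j|$, and use
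\[
\Big(\int|\mathcal K_j(x')||B(x-x')|^2\dd x'\Big)^{1/2}\le C\beta2^{jN/q},\qquad\|\vu-\vu(\cdot-x')\|_{L^2}\le|x'|\,\|\nabla\vu\|_{L^2}.
\]
This gives $\|\mathbf w\|_{L^2}\le C\beta2^{j(N/q-1)}\|\nabla\vu\|_{L^2}$. A derivative $\partial_i\mathbf w$ is the sum of $(\mathcal K_j*B)\partial_i\vu$ and the same integral with $\partial_i\mathcal K_j$ in place of $\mathcal K_j$. Hence $\|\nabla\mathbf w\|_{L^2}\le C\beta2^{jN/q}\|\nabla\vu\|_{L^2}$, and by interpolation $\|\mathbf w\|_{H^s}\le C\beta2^{-\vartheta j}\|\nabla\vu\|_{L^2}$.

Now \eqref{pair}, \eqref{frac} and Lemma \ref{l:en} show that $|\E\iint F\Delta_jB|\le C\beta2^{-\vartheta j}$. Since $B$ is bounded and $F$ is integrable, summation over $j\ge J$ gives \eqref{flux}.

For $J=0$, \eqref{flux} and Lemma \ref{l:en} give $\E\iint p_\delta(\vr)B\le C\beta$. Let $b$ increase to $(1+\vr)^{1/q}$ through concave truncations, for which $\beta=2$. This yields \eqref{press}.
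\end{proof}

\section{Main result \& proof}\label{s:main}

\begin{Theorem}\label{thm:main}
Let $p(\vr)=a\vr^\gamma$ with $\gamma>1$ if $N=2$ and $\gamma>9/8$ if $N=3$, and assume \eqref{G}. There is a Borel map $\YY\ni y\mapsto\PP_y\in\CC(y)$ with the following properties, where $\PP_z:=\PP_{(z,\EE(z))}$ for $z\in Y$.
\begin{enumerate}[(a)]
\item \emph{Strong Markov property.} For every $y\in\YY$ and every finite stopping time $\tau$,
\[
\PP_y|_\tau^\omega=\PP_{(z_\tau(\omega),E_\tau(\omega))}\qquad\text{for $\PP_y$-a.a. }\omega.
\]
\item \emph{Markov property of density and momentum.} Let $z\in Y$ and let $\tau$ be a finite stopping time. Then
\begin{equation}\label{nat}
\PP_z|_\tau^\omega=\PP_{z_\tau(\omega)}\qquad\text{for $\PP_z$-a.a. }\omega
\end{equation}
if and only if $t\mapsto\EE(z_t)$ is $\PP_z$-a.s. right-continuous at $\tau$. For any $\tau$, \eqref{nat} holds at $\tau+t$ for a.e. $t>0$. In particular, $\{\PP_z\}_{z\in Y}$ has the almost sure Markov property.
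\item \emph{Recovery of the velocity.} There is a Borel map $\mathfrak u:Y\to H^1(\T^N;\R^N)$ such that, for every $y\in\YY$ and $\PP_y$-a.s.,
\[
\vu(t)=\mathfrak u(\vr_t,\vm_t)\qquad\text{for a.e. }t>0.
\]
\end{enumerate}
\end{Theorem}

Theorem 4.1 of \cite{BFH} is recovered from (b) by adding an arbitrary initial value to $\vU$. To prove Theorem \ref{thm:main} we first check that $\CC$ is a pre-Markov family.

\subsection{Compactness}

\begin{Proposition}\label{p:comp}
Let $y_n\to y=(z,e)$ in $\YY$, let $\delta_n\ge0$ tend to zero, and let $\PP_n\in\CC_{\delta_n}(y_n)$. Then a subsequence of $(\PP_n)$ converges weakly to some $\PP\in\CC(y)$.
\end{Proposition}

\begin{proof}
The estimates of Section \ref{s:NS} hold uniformly in $n$. We pass to subsequences without comment. For $k\in\mathbb N$ let $T_k(\vr)=kT_1(\vr/k)$, where $T_1$ is smooth and concave, equal to $\vr$ for $\vr\le1$ and constant for $\vr\ge3$.

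\emph{Step 1: Tightness and products.} The embedding $L^1\subset H^{-3}$ is compact, and $H^3\subset C^1$. By Lemma \ref{l:en}, the time derivatives of $\vr$, $T_k(\vr)$ and $\vU$, and the drift of $\vm$, are bounded in $L^2(\Omega\times(0,T);H^{-3})$. The martingale part of $\vm$ is bounded in expectation in $C^{1/3}([0,T];H^{-3})$, by the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion. So the laws of $(z,\vU,(T_k(\vr))_k)$ are tight in the space of continuous $H^{-3}$-valued paths.

By Skorokhod's theorem we may realize them on one probability space $\OO$ so that, almost surely and locally uniformly in time,
\[
(\vr_n,\vm_n,\vU_n)\to(\vr,\vm,\vU),\qquad T_k(\vr_n)\to\Ov{T_k}\qquad\text{in }H^{-3}.
\]
Let $\PP$ be the law of $(\vr,\vm,\vU)$. By Fatou's lemma, $\sup_{t\le T}\EE(z_t)$ has moments of all orders. Fix $T$, and put $\OO_T=\OO\times(0,T)$ and $\QQ=\OO_T\times\T^N$. Bars denote weak limits on $\QQ$.

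We have $\vu_n\rightharpoonup\vu=\partial_t\vU$ in $L^2(\OO_T;H^1)$. By \eqref{mom}, the sequences $\vr_n$, $\vm_n$ and $T_k(\vr_n)$ converge in $L^2(\OO_T;H^{-3})$. By \eqref{frac} they are bounded in $L^2(\OO_T;H^{-s})$. Hence they converge strongly in $L^2(\OO_T;H^{-1})$. The limit also satisfies \eqref{frac}, since $|\vm|\le\Ov{|\vm|}$. Using \eqref{pair}, we conclude that
\begin{equation}\label{prod}
\vm=\vr\vu,\qquad T_k(\vr_n)\vu_n\rightharpoonup\Ov{T_k}\,\vu\ \text{ in }L^2(\QQ),\qquad\int_\QQ\vr_n|\vu_n|^2\to\int_\QQ\vr|\vu|^2.
\end{equation}
By \eqref{press}, $\vr_n$ is bounded in $L^{\gamma+1/q}(\QQ)$. Splitting $\QQ$ into $\{\vr_n\le L\}$ and its complement, we also get from \eqref{press} that
\begin{equation}\label{art}
(p_{\delta_n}-p_0)(\vr_n)\to0,\qquad(P_{\delta_n}-P_0)(\vr_n)\to0\qquad\text{in }L^1(\QQ).
\end{equation}

\emph{Step 2: Oscillations of the density.} In this step and the next we run Feireisl's argument \cite{Fe} on $\QQ$. Let
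\[
o_k=\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^{\gamma+1}(\QQ)}.
\]
For fixed $J$, $\Pi_JT_k(\vr_n)\to\Pi_J\Ov{T_k}$ boundedly and a.e. Apply \eqref{flux} with $b=T_k$, and let first $n\to\infty$ and then $J\to\infty$. In view of \eqref{art}, we obtain
\[
a\int_\QQ\big(\Ov{\vr^\gamma T_k(\vr)}-\Ov{\vr^\gamma}\,\Ov{T_k}\big)=\nu\lim_n\int_\QQ\big(T_k(\vr_n)-\Ov{T_k}\big)\Div\vu_n.
\]
The integral on the left equals
\[
\lim_n\int_\QQ(\vr_n^\gamma-\vr^\gamma)\big(T_k(\vr_n)-T_k(\vr)\big)+\int_\QQ\big(\Ov{\vr^\gamma}-\vr^\gamma\big)\big(T_k(\vr)-\Ov{T_k}\big).
\]
The second term is nonnegative by convexity, and the first is at least $o_k^{\gamma+1}$. Thus
\begin{equation}\label{osc}
a\,o_k^{\gamma+1}\le\nu\lim_n\int_\QQ\big(T_k(\vr_n)-\Ov{T_k}\big)\Div\vu_n\le Co_k.
\end{equation}
So $\sup_ko_k<\infty$.

Next, $\|\vr_n-T_k(\vr_n)\|_{L^1}\le k^{1-\gamma}\|\vr_n\|_{L^\gamma}^\gamma$ at every time. Therefore, as $k\to\infty$,
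\begin{equation}\label{unif}
\sup_{t\le T}\|\Ov{T_k}-\vr\|_{L^1}\to0\ \text{ a.s.},\qquad T_k(\vr)-\Ov{T_k}\to0\ \text{ in }L^2(\QQ).
\end{equation}
The second statement follows by interpolation between $L^1(\QQ)$ and $L^{\gamma+1}(\QQ)$.

\emph{Step 3: Strong convergence of the density.} By \eqref{ren} and \eqref{prod}, almost surely
\[
\partial_t\Ov{T_k}+\Div(\Ov{T_k}\vu)=h_k:=\Ov{(T_k(\vr)-\vr T_k'(\vr))\Div\vu}.
\]
The initial value is $T_k(\vr(0))$, because the initial densities converge in $L^1$. Since $\Ov{T_k}$ is bounded, the DiPerna--Lions lemma \cite{DL} applies pathwise. It shows that $\Ov{T_k}\in C([0,T];L^1)$, and that $\Ov{T_k}$ satisfies \eqref{ren} with the additional source $b'(\Ov{T_k})h_k$.

Let $b'=0$ on $[L,\infty)$. The function $T_k(\vr_n)-\vr_nT_k'(\vr_n)$ lies between $0$ and $T_k(\vr_n)\mathbf 1_{\vr_n>k}$. Its norm in $L^1(\QQ)$ is at most $Ck^{1-\gamma}$. The upper limit of its norm in $L^{\gamma+1}(\{\Ov{T_k}\le L\})$ is at most $2o_k+CL$. As $\gamma+1>2$, interpolation and the bound on $\Div\vu_n$ show that $b'(\Ov{T_k})h_k\to0$ in $L^1(\QQ)$. With \eqref{unif} we conclude that $\vr\in C([0,T];L^1)$ and that $(\vr,\vu)$ satisfies \eqref{ren}.

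The function $L_k(\vr)=\vr\int_1^\vr T_k(x)x^{-2}\dd x$ is convex, is affine near infinity, and satisfies $\vr L_k'-L_k=T_k$. After a regularization near $\vr=0$, \eqref{ren} with $\psi=1$ gives
\[
\int_\QQ T_k(\vr_n)\Div\vu_n=\int L_k(\vr_n(0))-\E\int L_k(\vr_n(T)),
\]
and the same identity holds for $(\vr,\vu)$. The initial terms converge, and the terms at time $T$ are weakly lower semicontinuous. Hence $\lim_n\int_\QQ T_k(\vr_n)\Div\vu_n\le\int_\QQ T_k(\vr)\Div\vu$. By \eqref{osc} and \eqref{unif},
\[
a\,o_k^{\gamma+1}\le\nu\int_\QQ\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu\to0\qquad\text{as }k\to\infty.
\]
It follows that $\vr_n\to\vr$ in $L^1(\QQ)$, and hence in $L^\gamma(\QQ)$.

\emph{Step 4: The momentum equation.} Now $\sqrt{\vr_n}\vu_n\rightharpoonup\sqrt\vr\vu$ in $L^2(\QQ)$, and by \eqref{prod} the convergence is strong. So $\vm_n$, $\vr_n\vu_n\otimes\vu_n$ and $p_{\delta_n}(\vr_n)$ converge in $L^1(\QQ)$ to the expected limits. By \eqref{G} and dominated convergence, $\vG_k(\vr_n,\vm_n)/\sqrt{\vr_n}$ converges to $\vG_k(\vr,\vm)/\sqrt\vr$ in $L^2(\QQ;\ell^2)$.

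In view of \eqref{art} and \eqref{mom}, the energies and the terms $\mathcal I$, $\mathcal J$ converge in $L^\ell(\OO_T)$ for every $\ell$. The martingales $\mathscr M^{\vphi}_t$ and their quadratic variations converge in probability, with all moments bounded. Condition (c) of Definition \ref{d:sol} therefore passes to the limit through \eqref{test}.

\emph{Step 5: The energy inequality.} Let $\widetilde{\mathscr S}^\ell$ be defined like $\mathscr S^\ell$, with $\EE(z_t)$ in place of $E_t$. There is a set $\mathfrak T\subset(0,T)$ of full measure on which the approximate energies converge to $\EE(z_t)$ in every $L^\ell(\OO)$. The dissipation terms are weakly lower semicontinuous, since their nonnegative weights converge strongly. So for $t_1<t_2$ in $\mathfrak T$ and bounded continuous $\BB_{t_1}$-measurable $h\ge0$,
\begin{equation}\label{sup}
\E\big[h\,(\widetilde{\mathscr S}^\ell_{t_2}-\widetilde{\mathscr S}^\ell_{t_1})\big]\le0,\qquad\E\widetilde{\mathscr S}^\ell_{t_1}\le e^\ell/\ell.
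\end{equation}

Thus $(\widetilde{\mathscr S}^1_t)_{t\in\mathfrak T}$ is a $(\BB_t)$-supermartingale dominated by an integrable random variable. By Doob's regularization theorem, its right limits along a countable dense subset of $\mathfrak T$ form a c\`adl\`ag process $\widehat{\mathscr S}$. For $t\in\mathfrak T$ we have $\widehat{\mathscr S}_{t-}\ge\widetilde{\mathscr S}^1_t$ a.s., because $\BB_{t-}=\BB_t$. The two sides have the same expectation except at the countably many jumps of $t\mapsto\E\widetilde{\mathscr S}^1_t$. By Fubini's theorem, $\EE(z_\cdot)$ agrees a.e. with a c\`adl\`ag function, almost surely.

Consequently $\mathscr S^\ell_t=\widetilde{\mathscr S}^\ell_t$ a.s. for a.e. $t$, and \eqref{sup} shows that $\mathscr S^\ell$ is a supermartingale. Letting $t_1\downarrow0$ gives $\E E_0^\ell\le e^\ell$ for every $\ell$, that is, $E_0\le e$ a.s. Since $T$ was arbitrary, $\PP\in\CC(y)$.
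\end{proof}

\begin{Proposition}\label{p:ex}
For every $y\in\YY$ the set $\CC(y)$ is nonempty and compact, and $y\mapsto\CC(y)$ is Borel.
\end{Proposition}

\begin{proof}
Compactness and measurability follow from Proposition \ref{p:comp} with $\delta_n=0$. Let $y=(z,e)$ and $z_n=z*\eta_{1/n}$. These data are smooth with positive density, they converge to $z$ in $L^1$, and $\EE(z_n)\le\EE(z)$ by convexity. Choose $\delta_n\in(0,1/n)$ so small that $\EE_{\delta_n}(z_n)\le e+1/n$. By Proposition \ref{p:delta} the set $\CC_{\delta_n}(z_n,e+1/n)$ is nonempty, and Proposition \ref{p:comp} applies.
\end{proof}

\begin{Remark}
If $\mathbb G=0$, the approximate laws may be taken to be Dirac masses, and then so is their limit. Thus the proof also gives deterministic finite energy weak solutions on $\T^3$ for $\gamma>9/8$. This is the periodic analogue of \cite{LZ}, and it extends the range of \cite{HPZ}.
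\end{Remark}

\subsection{Disintegration property}

\begin{Proposition}\label{p:dis}
The family $\CC$ has property {\rm(a)} of Definition \ref{d:pre}.
\end{Proposition}

\begin{proof}
Let $\PP\in\CC(y)$ and let $\tau$ be a bounded stopping time. By \eqref{lsc} and conservation of mass, a.s. $y_t\in\YY$ for all $t$. Apart from the initial value, the path conditions (a), (b) of Definition \ref{d:sol} are invariant under shifts, and $E_t\circ\theta_\tau=E_{\tau+t}$. Since $y_\tau$ is $\BB_{\tau+}$-measurable, the law $\PP|_\tau^\omega$ is concentrated on paths with $y_0=y_\tau(\omega)$, for a.a. $\omega$. The integrability requirements hold for a.a. $\omega$ by \eqref{mom}.

Let $A$ be one of the processes $\mathscr S^\ell$, $\pm\mathscr M^{\vphi}$, $\pm((\mathscr M^{\vphi})^2-\langle\mathscr M^{\vphi}\rangle)$, where the bracket is the expression in Definition \ref{d:sol}(c). Its increments composed with $\theta_\tau$ are the increments of $A_{\tau+\cdot}$. In the last case they are corrected by the increments of $\mp2\mathscr M^{\vphi}_\tau\mathscr M^{\vphi}_{\tau+\cdot}$. If $h\ge0$ is bounded and $\BB_s$-measurable, then $h\circ\theta_\tau$ is $\BB_{(\tau+s)+}$-measurable. Optional sampling therefore gives
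\[
\E\big[(h\,(A_t-A_s))\circ\theta_\tau\,\big|\,\BB_{\tau+}\big]\le0\qquad\text{for }s<t.
\]
So each of the countably many conditions \eqref{test} holds under $\PP|^\omega_\tau$ for a.a. $\omega$.
\end{proof}

\subsection{Reconstruction}

\begin{Proposition}\label{p:rec}
The family $\CC$ has property {\rm(b)} of Definition \ref{d:pre}.
\end{Proposition}

\begin{proof}
Let $\PP\in\CC(z,e)$ and $Q_\omega\in\CC(y_\tau(\omega))$, and put $\widetilde\omega=\omega\oplus_\tau\omega'$. The path conditions are preserved by concatenation. The required integrability follows from \eqref{mom}, applied to $Q_\omega$ and then to $\PP$. Almost surely $E_0(\omega')\le E_\tau(\omega)$, which in particular gives $E_0(\widetilde\omega)\le e$. Moreover,
\[
\mathscr S^\ell_t(\widetilde\omega)=\mathscr S^\ell_{t\wedge\tau}(\omega)+\big[\mathscr S^\ell_{(t-\tau)^+}(\omega')-\mathscr S^\ell_0(\omega')\big]-\frac{\mathbf 1_{t\ge\tau}}\ell\big[E_\tau^\ell(\omega)-E_0^\ell(\omega')\big].
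\]

We verify \eqref{test} for each of the three terms. The last one is nonincreasing in $t$. The increment of the first over $[s,t]$ vanishes unless $\tau>s$. On that event $h(\widetilde\omega)=h(\omega)$, so optional stopping applies. For the second term, fix $\omega$. Then $h(\omega\oplus_\tau\cdot)$ is $\BB_{(s-\tau)^+}$-measurable, and we use the supermartingale property under $Q_\omega$.

The same argument applies to $\mathscr M^{\vphi}_t(\widetilde\omega)=\mathscr M^{\vphi}_{t\wedge\tau}(\omega)+\mathscr M^{\vphi}_{(t-\tau)^+}(\omega')$ and to its compensated square. The cross term $2\mathscr M^{\vphi}_\tau(\omega)\mathscr M^{\vphi}_{(t-\tau)^+}(\omega')$ is treated like the second term above.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Propositions \ref{p:ex}, \ref{p:dis} and \ref{p:rec}, $\CC$ is pre-Markov. Let $\CC_\infty$ be given by Theorem \ref{t:kr}, and let $y\mapsto\PP_y$ be a Borel selection of it. We show that $\CC_\infty(y)=\{\PP_y\}$.

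Let $\PP\in\CC_\infty(y)$. By \eqref{lsc} and Fubini's theorem, for $t$ outside a null set we have $y_t=(z_t,\EE(z_t))$ $\PP$-a.s. For such $t$, disintegration and the uniqueness of marginals give
\begin{equation}\label{one}
\E^\PP\big[f(z_{t+h})\,\big|\,\BB_{t+}\big]=\E^{\PP_{z_t}}f(z_h)
\end{equation}
for all $h>0$ and all Borel $f$ for which the left-hand side is defined. By induction, $\PP$ and $\PP_y$ give the same law to $(z_{t_1},\dots,z_{t_n})$ whenever the $t_i$ avoid a null set. By continuity of paths, they give the same law to the process $z$.

It remains to identify the velocity. Let $\vphi$ belong to the real trigonometric basis, and let
\[
D^{\vphi}_t=\int\big[\vr\vu\otimes\vu+p(\vr)\I-\mathbb S(\nabla\vu)\big](t):\nabla\vphi
\]
be the drift of $\int\vm\cdot\vphi$. It belongs to $L^2(\Omega\times(0,T))$ for every $T$. Since $\mathscr M^{\vphi}$ is a martingale, \eqref{one} yields, for a.e. $t$,
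\[
\E^\PP\Big[\frac1h\int_t^{t+h}D^{\vphi}_s\dd s\,\Big|\,\BB_{t+}\Big]=\frac1h\,\E^{\PP_{z_t}}\int(\vm_h-\vm_0)\cdot\vphi.
\]
Let $h=2^{-j}\to0$. For a.e. $t$ the left-hand side converges a.s. to $D_t^{\vphi}$. This follows from Lebesgue's differentiation theorem and conditional dominated convergence, the majorant being the Hardy--Littlewood maximal function in time. The upper limit of the right-hand side is a Borel function of $z_t$ that depends neither on $y$ nor on $\PP$. Since $\vr\vu\otimes\vu=\vm\otimes\vm/\vr$, there are Borel functions $\beta_{\vphi}$ on $Y$, independent of $y$ and $\PP$, such that $\PP$-a.s. and for a.e. $t$
\[
\int\mathbb S(\nabla\vu(t)):\nabla\vphi=\beta_{\vphi}(z_t)\ \text{ for all }\vphi,\qquad\vr_t\vu(t)=\vm_t.
\]

For given $z_t\in Y$, at most one element of $H^1$ satisfies these conditions. Indeed, the first determines $\nabla\vu(t)$, and the second fixes the remaining constant because $\vr_t\not\equiv0$. By the Lusin--Souslin theorem this element is a Borel function $\mathfrak u(z_t)$, defined on a Borel subset of $Y$; we extend it by zero. This proves (c).

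It also shows that $\vU$ is the same function of the path $z$ under $\PP$ and under $\PP_y$. Hence $\PP=\PP_y$. The disintegration property of $\CC_\infty$ is now statement (a) for bounded $\tau$. The general case follows by considering $\tau\wedge n$.

Finally, right-continuity of the energy at $\tau$ means $E_\tau=\EE(z_\tau)$, and in that case (a) gives \eqref{nat}. Conversely, $E_0=\EE(z')$ holds $\PP_{z'}$-a.s. for every $z'\in Y$, so \eqref{nat} forces $E_\tau=\EE(z_\tau)$ a.s. By \eqref{lsc} and Fubini's theorem, this equality holds a.s. at $\tau+t$ for a.e. $t$. This proves (b).\qed

\begin{thebibliography}{99}

\bibitem{Ba} D. Basari\'c: Semiflow selection for the compressible Navier--Stokes system. J. Evol. Equ. 21, 277--295 (2021).

\bibitem{BFH2} D. Breit, E. Feireisl, M. Hofmanov\'a: Compressible fluids driven by stochastic forcing: the relative energy inequality and applications. Comm. Math. Phys. 350, 443--473 (2017).

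\bibitem{BFHbook} D. Breit, E. Feireisl, M. Hofmanov\'a: Stochastically Forced Compressible Fluid Flows. De Gruyter, Berlin (2018).

\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a: Markov selection for the stochastic compressible Navier--Stokes system. Ann. Appl. Probab. 30, 2547--2572 (2020). Numbering as in arXiv:1809.07265.

\bibitem{BFHe} D. Breit, E. Feireisl, M. Hofmanov\'a: Solution semiflow to the isentropic Euler system. Arch. Ration. Mech. Anal. 235, 167--194 (2020).

\bibitem{BH} D. Breit, M. Hofmanov\'a: Stochastic Navier--Stokes equations for compressible fluids. Indiana Univ. Math. J. 65, 1183--1250 (2016).

\bibitem{DZ} G. Da Prato, J. Zabczyk: Stochastic Equations in Infinite Dimensions. Cambridge University Press (1992).

\bibitem{DL} R. J. DiPerna, P.-L. Lions: Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. 98, 511--547 (1989).

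\bibitem{Fe} E. Feireisl: On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable. Comment. Math. Univ. Carolin. 42, 83--98 (2001).

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a: On the existence of globally defined weak solutions to the Navier--Stokes equations. J. Math. Fluid Mech. 3, 358--392 (2001).

\bibitem{FR} F. Flandoli, M. Romito: Markov selections for the 3D stochastic Navier--Stokes equations. Probab. Theory Relat. Fields 140, 407--458 (2008).

\bibitem{GRZ} B. Goldys, M. R\"ockner, X. Zhang: Martingale solutions and Markov selections for stochastic partial differential equations. Stochastic Process. Appl. 119, 1725--1764 (2009).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis: Regularity of the moments of the solution of a transport equation. J. Funct. Anal. 76, 110--125 (1988).

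\bibitem{HZZ} M. Hofmanov\'a, R. Zhu, X. Zhu: On ill- and well-posedness of dissipative martingale solutions to stochastic 3D Euler equations. Comm. Pure Appl. Math. 75, 2446--2510 (2022).

\bibitem{HPZ} G. Hong, H. Peng, C. Zhu: Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843 (2026).

\bibitem{Kr} N. V. Krylov: The selection of a Markov process from a Markov system of processes, and the construction of quasidiffusion processes. Izv. Akad. Nauk SSSR Ser. Mat. 37, 691--708 (1973).

\bibitem{YYL} Y. Y. Li: Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type. Comm. Pure Appl. Math. 43, 233--271 (1990).

\bibitem{Li} P.-L. Lions: Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models. Oxford University Press (1998).

\bibitem{LZ} Y. Liu, P. Zhang: Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830 (2026).

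\bibitem{Mo} T. C. Moyo: Dissipative solutions and Markov selection to the complete stochastic Euler system. arXiv:2112.09955 (2021).

\bibitem{Se} D. Serre: Divergence-free positive symmetric tensors and fluid dynamics. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35, 1209--1234 (2018).

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan: Multidimensional Diffusion Processes. Springer, Berlin (1979).

\end{thebibliography}

\end{document}
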